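\documentclass[11pt, letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\arr}{arr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}
\newtheorem{question}[definition]{Question}

\title{Temporal Graphs Admit Barely Subquadratic\\ Approximate Spanners}
\author{Claude}
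\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a temporal graph, edges carry time labels, and a vertex \emph{reaches} another if some path from the first to the second has non-decreasing labels.
Temporal cliques were recently shown to retain all of their reachabilities on a linear number of edges, whereas a general temporal graph may need $\Omega(n^2)$ edges.
This quadratic bound is forced by only $\bigO(n)$ of the $n^2$ pairs, and it leaves open how many edges are needed to retain \emph{almost all} reachabilities.
We show that the answer is subquadratic, but not by any polynomial factor.
Every temporal graph has a set of $o(n^2)$ edges, computable in polynomial time, through which every vertex has at every moment heard from all but $o(n)$ of the vertices it would have heard from originally.
On the other hand, for every $\eps>0$ there are temporally connected graphs in which $n^{2-\eps}$ edges connect only a polynomially small fraction of the pairs.
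The lower bound extends from subgraphs to arbitrary encodings.
\end{abstract}

\section{Introduction}

A \emph{temporal graph} $G=(V,E,\lambda)$ is an undirected graph together with a finite non-empty set $\lambda(e)\subseteq\mathbb{R}$ of \emph{time labels} for each edge~$e$.
A path is \emph{temporal} if one label can be picked on each of its edges so that the picked labels never decrease along the path.
If there is a temporal path from $s$ to $t$, then $s$ \emph{reaches} $t$, and the ordered pair $(s,t)$ is \emph{reachable}.
The graph is \emph{temporally connected} if all pairs are reachable.
A set of edges \emph{covers} $(s,t)$ if it contains a temporal path from $s$ to $t$, and it is a \emph{spanner} if it covers every reachable pair.

If a label records a conversation between two agents, then a spanner is a set of links that spreads as much information as the whole network.
In a static graph, a spanning forest does this with fewer than $n=|V|$ edges.
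Kempe, Kleinberg, and Kumar~\cite{KKK02} asked for a temporal counterpart, and they showed that a suitably labeled hypercube needs all of its $\Theta(n\log n)$ edges.
Axiotis and Fotakis~\cite{AF16} later found temporally connected graphs whose spanners all have $\Omega(n^2)$ edges.
In the worst case, then, only a constant factor can be saved.

Positive results have since concentrated on special graphs, above all on cliques.
Casteigts, Peters, and Schoeters~\cite{CPS21} gave spanners of size $\bigO(n\log n)$ for temporal cliques.
After further structural work~\cite{ABF24}, Balig\'acs~\cite{Bal26} obtained the optimal order of magnitude with spanners of size~$7n$.
These theorems rely on every pair of vertices being adjacent.

There is a second way around the quadratic bound, which keeps the graph arbitrary and relaxes the guarantee.
The graph of Axiotis and Fotakis contains $\Theta(n)$ long edge-disjoint paths, each indispensable to one pair of vertices.
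Their argument therefore says nothing once a small fraction of the pairs may be given up.
In static metric spaces, giving up such a fraction is known to allow much sparser spanners~\cite{CDG06}, and one may hope that a near-linear bound of this kind holds for \emph{all} temporal graphs.

\begin{question}
\label{question}
How many edges does a temporal graph need in order to retain almost all of its reachabilities?
\end{question}

To our knowledge, nothing was known here between the $\Omega(n\log n)$ that follows from the hypercube and the trivial $\bigO(n^2)$.

\paragraph{Our results.}
We answer Question~\ref{question} up to a factor of $n^{o(1)}$.
First, the quadratic bound does disappear, in every temporal graph and in a uniform sense.
Let $\In(v,\tau)$ be the set of vertices that reach $v$ using only labels at most $\tau$, and let $\Out(v,\tau)$ be the set of vertices that $v$ reaches using only labels at least $\tau$.
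A subscript $E'$ means that only edges of $E'$ may be used.

\begin{theorem}
\label{thm:upper}
For every $\eps>0$ there is an $n_0$ such that every temporal graph on $n\geq n_0$ vertices has a set $E'$ of at most $\eps n^2$ edges with
\[
|\In(v,\tau)\setminus\In_{E'}(v,\tau)|\leq \eps n
\qquad\text{and}\qquad
|\Out(v,\tau)\setminus\Out_{E'}(v,\tau)|\leq \eps n
\]
for every vertex $v$ and every time $\tau$. Such a set can be computed in polynomial time.
\end{theorem}

In particular, $o(n^2)$ edges cover all but $o(n^2)$ of the reachable pairs.
They can even be chosen to cover a $1-o(1)$ fraction of these pairs, since a graph with few reachable pairs has few edges to begin with.
The theorem is specific to undirected edges.
It fails for a bi-clique whose edges are all directed from one side to the other.
If paths must have strictly increasing labels, it remains true when incident edges have no label in common, but it fails for a clique whose labels are all equal.

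Second, no polynomial saving is possible, even if we ask for only a vanishing fraction of the pairs.

\begin{theorem}
\label{thm:lower}
For every $\eps>0$ there is a $\delta>0$ such that, for all sufficiently large $n$, there is a temporally connected graph on $n$ vertices in which every set of at most $n^{2-\eps}$ edges covers at most $n^{2-\delta}$ pairs.
Each edge of this graph has one label, and all labels are distinct.
\end{theorem}

Thus the linear bound for cliques has no approximate analogue for temporally connected graphs in general.
The obstruction is not caused by our insistence on subgraphs.

\begin{theorem}
\label{thm:bits}
Let $\eps>0$ and let $n$ be sufficiently large.
Suppose that every temporal graph on the vertex set $\{1,\dots,n\}$ is encoded by a bit string, from which a fixed decoder determines correctly for at least $51\%$ of the $n^2$ pairs whether they are reachable.
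Then some string has length at least $n^{2-\eps}$.
\end{theorem}

All proofs are self-contained apart from Hoeffding's inequality.
Our upper and lower bounds agree only in the exponent.
The saving in Theorem~\ref{thm:upper} grows extremely slowly with $n$, and we do not determine its true order.

\paragraph{Additional related work.}
Temporal spanners with short paths were studied in~\cite{BDG22}, and cliques have spanners of size $n^{1+o(1)}$ in which every pair is joined by a path of at most three edges~\cite{BBB26}.
Random temporal graphs have nearly optimal spanners above the connectivity threshold~\cite{CRRZ24}.
For the complexity of finding a smallest spanner, see~\cite{AF16,CDMZ26}.

A quantity that is $o(n^2)$ and yet $n^{2-o(1)}$ is familiar from the theorem of Ruzsa and Szemer\'edi~\cite{RS78} on graphs that decompose into induced matchings, and both of our bounds are connected to this subject.
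The upper bound follows the refinement scheme of Szemer\'edi's regularity lemma~\cite{Sze78}, which has also been used to sparsify graphs while approximately preserving their matchings~\cite{ABKL23}.
The lower bound uses the nearly complete graphs of Alon, Moitra, and Sudakov~\cite{AMS12}.
It also uses the idea of Axiotis and Fotakis~\cite{AF16} to visit the same vertices in many successive time windows.
The passage from indispensable edges to a bound on encodings follows Abboud and Bodwin~\cite{AB17}.

\paragraph{Outline and overview of techniques.}
Section~\ref{sec:prelim} recalls foremost trees and \emph{pivots}.
A pivot covers a whole product $\In(v,\tau)\times\Out(v,\tau)$ with fewer than $2n$ edges.
This is a good bargain when the product contains many pairs that are not yet covered, but such a product need not exist.

Section~\ref{sec:light} supplies the complementary tool.
We partition the vertices and follow the foremost tree of each vertex only as long as it stays ahead of most other vertices of its part.
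These \emph{light trees} have few edges in total.
For any two parts, either the light trees cover all reachable pairs between them, or a pivot covers a constant fraction of all pairs between them.
Repeatedly adding pivots and refining the partitions proves Theorem~\ref{thm:upper}.

Section~\ref{sec:private} contains the main construction.
It has $N$ sources, $N$ targets, and at most $N^{1+\eps}$ vertices, and almost each of the $N^2$ pairs of a source and a target depends on an edge of its own.
The construction is recursive.
Copies of the previous graph share their vertices but act at different times, and induced matchings ensure that a path moving from one copy to another is of no use.
Section~\ref{sec:lower} derives Theorems~\ref{thm:lower} and~\ref{thm:bits}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and conventions}

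Pairs of vertices are ordered, and every vertex reaches itself.
A \emph{temporal walk} is defined like a temporal path, except that vertices may repeat.
It \emph{lies in} an interval if all of its picked labels do, and a walk without edges lies in every interval.
Removing closed subwalks turns a temporal walk into a temporal path that has the same ends and lies in the same intervals, so it is enough to exhibit walks.

A \emph{point} is a pair $p=(v,\tau)$ of a vertex and a time.
Negating all labels reverses all temporal walks and exchanges the roles of $\In$ and $\Out$.
We call this \emph{time reversal}.
The following facts are obtained by concatenating walks.

\begin{observation}
\label{obs:basic}
\leavevmode
\begin{enumerate}[label=(\roman*), topsep=2pt]
\item If $\tau\in\lambda(\{u,v\})$, then $\In(u,\tau)=\In(v,\tau)$ and $\Out(u,\tau)=\Out(v,\tau)$.
\item If $\tau\leq\tau'$ and a temporal walk from $u$ to $v$ lies in $[\tau,\tau']$, then $\In(u,\tau)\subseteq\In(v,\tau')$.
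\end{enumerate}
\end{observation}

We use Hoeffding's inequality~\cite{Hoe63} in the following form.
If $X$ is a sum of at most $m$ independent random variables, each with values in $[0,w]$, then for $h>0$ each of the events $X\geq\mathbb{E}X+h$ and $X\leq\mathbb{E}X-h$ has probability at most $\exp(-2h^2/(mw^2))$.

\subsection{Foremost trees and pivots}

The next lemma is standard, see for example~\cite{KKK02}.
We include the argument because we need it for labels with ties.

\begin{lemma}
\label{lem:foremost}
Let $(s,\tau)$ be a point.
For $v\in\Out(s,\tau)$, let $\arr(v)\geq\tau$ be the smallest time such that a temporal walk from $s$ to $v$ lies in $[\tau,\arr(v)]$.
Then there is a tree on $\Out(s,\tau)$, rooted at $s$, in which every vertex $v\neq s$ is joined to its parent $u$ by an edge with label $\arr(v)$, and $\arr(u)\leq\arr(v)$.
\end{lemma}

\begin{proof}
We grow the tree from $s$.
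Call a label $\ell$ of an edge $\{u,v\}$ \emph{admissible} if $u$ is in the current tree, $v$ is not, and $\ell\geq\arr(u)$.
A temporal walk that starts in $s$, lies in $[\tau,\infty)$, and ends outside the tree leaves the tree along an admissible label.
So admissible labels exist until the tree spans $\Out(s,\tau)$.
Take a smallest one, say $\ell$ on $\{u,v\}$, and add this edge.
The tree path to $u$ followed by $\{u,v\}$ shows that $\arr(v)\leq\ell$.
A walk attaining $\arr(v)$ uses an admissible label, so $\ell\leq\arr(v)$.
\end{proof}

When $\tau$ is smaller than all labels, we call this tree the \emph{foremost tree} $T_s$ of $s$ and write $\arr_s(v)$ for $\arr(v)$.
Applying the lemma at a point $p$, once as stated and once after time reversal, gives the pivots used for cliques in~\cite{CPS21,ABF24}.

\begin{observation}
\label{obs:pivot}
For every point $p$, there is a set $E'$ of fewer than $n$ edges with $\In_{E'}(p)=\In(p)$, and there is a set of fewer than $2n$ edges that covers all pairs in $\In(p)\times\Out(p)$.
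\end{observation}

\section{Light trees}
\label{sec:light}

In this section, we prove Theorem~\ref{thm:upper}.
Fix a temporal graph $G$ on $n$ vertices and a parameter $\eta\in(0,1)$.

\begin{definition}
Let $A,B\subseteq V$ be non-empty.
A point $p$ is \emph{in-light for $A$} if $|\In(p)\cap A|<\eta|A|$, and it is \emph{out-light for $B$} if $|\Out(p)\cap B|<\eta|B|$.
If it is neither, then it is \emph{heavy for $(A,B)$}.
\end{definition}

Light points can be served cheaply.
Importantly, the cost does not depend on the number of parts.

\begin{lemma}
\label{lem:light}
Let $\cA$ and $\cB$ be partitions of $V$.
\begin{enumerate}[label=(\alph*), topsep=2pt]
\item There is a set $\Ein$ of at most $\eta n^2$ edges such that $\In(p)\cap A\subseteq\In_{\Ein}(p)$ whenever $p$ is in-light for $A\in\cA$.
\item There is a set $\Eout$ of at most $\eta n^2$ edges such that $\Out(p)\cap B\subseteq\Out_{\Eout}(p)$ whenever $p$ is out-light for $B\in\cB$.
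\end{enumerate}
\end{lemma}

\begin{proof}
By time reversal, it suffices to prove~(a).
Let $s\in A\in\cA$ and let $v\neq s$ be a vertex of $T_s$.
We say that $v$ \emph{selects} $s$ if the point $(v,\arr_s(v))$ is in-light for $A$.
In this case, we add to $\Ein$ the edge from $v$ to its parent in $T_s$.

To bound the size, fix $v$ and $A$.
If $v$ selects any vertices of $A$, let $s$ be one of them with the largest value of $\arr_s(v)$.
All vertices of $A$ selected by $v$ lie in $\In(v,\arr_s(v))$, so there are fewer than $\eta|A|$ of them.
Summing over $A$ and $v$ gives $|\Ein|\leq\eta n^2$.

Now let $p=(v,\tau)$ be in-light for $A$ and let $s\in\In(p)\cap A$.
We may assume $s\neq v$, so that $\arr_s(v)\leq\tau$.
Let $u\neq s$ be a vertex on the path from $s$ to $v$ in $T_s$.
The part of this path after $u$ lies in $[\arr_s(u),\tau]$.
Hence $\In(u,\arr_s(u))\subseteq\In(p)$ by Observation~\ref{obs:basic}(ii), and $u$ selects $s$.
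The whole path is therefore contained in $\Ein$.
\end{proof}

A path whose points are all light can be rerouted through one light tree of each kind.
This is where we use that edges are undirected.

\begin{lemma}
\label{lem:noheavy}
Let $A\in\cA$ and $B\in\cB$.
If no point is heavy for $(A,B)$, then $\Ein\cup\Eout$ covers every reachable pair in $A\times B$.
\end{lemma}

\begin{proof}
Let $(v_0,\dots,v_\ell)$ be a temporal path from $s\in A$ to $t\in B$, and let $\tau_i$ be the label picked on $\{v_{i-1},v_i\}$.
Let $i$ be the largest index for which $(v_i,\tau_i)$ is in-light for $A$, and set $i:=0$ if there is none.
If $i\geq1$, then by Lemma~\ref{lem:light}(a) the set $\Ein$ contains a temporal walk from $s$ to $v_i$ with labels at most $\tau_i$.
If $i=0$, we take the walk without edges.

If $i=\ell$, we are done.
Otherwise, the point $(v_{i+1},\tau_{i+1})$ is neither in-light nor heavy, so it is out-light for $B$.
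By Observation~\ref{obs:basic}(i), so is $(v_i,\tau_{i+1})$.
Since $t\in\Out(v_i,\tau_{i+1})$, Lemma~\ref{lem:light}(b) gives a temporal walk in $\Eout$ from $v_i$ to $t$ with labels at least $\tau_{i+1}$.
The concatenation of the two walks is temporal.
\end{proof}

It remains to choose the partitions.
A heavy point is a useful pivot, so we keep adding heavy points until few uncovered pairs have one.

\begin{lemma}
\label{lem:refine}
For all $\eps,\eta\in(0,1)$ there is an $M$ with the following property.
Every temporal graph has a set $P$ of at most $M$ points and partitions $\cA,\cB$ of $V$ such that all but at most $\eps n^2$ pairs lie
\begin{enumerate}[label=(\roman*), topsep=2pt]
\item in $\In(p)\times\Out(p)$ for some $p\in P$, or
\item in a set $A\times B$ with $A\in\cA$ and $B\in\cB$ such that no point is heavy for $(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $P:=\emptyset$ and proceed in rounds.
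In each round, let $\cA$ be the partition of $V$ according to membership in the sets $\In(p)$ with $p\in P$.
Define $\cB$ in the same way from the sets $\Out(p)$.
Each partition has at most $2^{|P|}$ parts.
Set
\[
X:=\bigcup_{p\in P}\In(p)\times\Out(p).
\]
Every \emph{block} $A\times B$ with $A\in\cA$ and $B\in\cB$ is contained in $X$ or disjoint from it.
Call a block \emph{active} if it is disjoint from $X$ and some point is heavy for it.
If the active blocks contain at most $\eps n^2$ pairs in total, we stop, and the assertion holds.
Otherwise, we add one heavy point for each active block to $P$ and begin the next round.

The point added for $A\times B$ brings at least $\eta^2|A||B|$ pairs of this block into $X$.
The blocks are disjoint, so $|X|$ grows by more than $\eta^2\eps n^2$.
Hence $P$ is enlarged fewer than $1/(\eps\eta^2)$ times.
Each time, it gains at most $4^{|P|}$ points, so its final size is bounded in terms of $\eps$ and $\eta$.
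\end{proof}

Together, these lemmas give the version of Theorem~\ref{thm:upper} that counts pairs.

\begin{lemma}
\label{lem:pairs}
For every $\eps\in(0,1)$ and all sufficiently large $n$, every temporal graph on $n$ vertices has a set of at most $\eps n^2$ edges that covers all but at most $\eps n^2$ of the reachable pairs.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:refine} with $\eta:=\eps/4$.
Take the edges given by Observation~\ref{obs:pivot} for each $p\in P$, together with $\Ein\cup\Eout$.
The former cover the pairs of type~(i), and by Lemma~\ref{lem:noheavy} the latter cover the reachable pairs of type~(ii).
The number of edges is at most $2Mn+2\eta n^2$, which is at most $\eps n^2$ for $n\geq 4M/\eps$.
\end{proof}

To obtain a guarantee for every vertex and every time, we represent a few moments of each vertex by new vertices.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
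It suffices to establish the bound on $\In$.
The theorem then follows by applying this bound with $\eps/2$ to $G$ and to its time reversal, and taking the union.
Assume $\eps<1$ and $n>2/\eps$.

For each vertex $v$ and each integer $1\leq j\leq 2/\eps$, let $b$ be the smallest time with $|\In(v,b)|\geq j\eps n/2$, if there is one.
We call $(v,b)$ a \emph{checkpoint}.
Obtain $G^+$ from $G$ by adding, for each checkpoint $(v,b)$, a new vertex joined only to $v$, with label $b$.
Then $G^+$ has between $n$ and $3n/\eps$ vertices.
By Lemma~\ref{lem:pairs} with parameter $\eps^4/27$, it has a set of at most $\eps^2n^2/3$ edges that leaves at most $\eps^2n^2/3$ reachable pairs uncovered.
Let $E'$ consist of those of these edges that belong to $G$.

No path passes through a new vertex.
So every $s\in\In(v,b)\setminus\In_{E'}(v,b)$ forms an uncovered reachable pair with the new vertex of the checkpoint $(v,b)$.
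Consequently, at most $2\eps n/3$ checkpoints miss more than $\eps n/2$ vertices.
For each of them, we add to $E'$ the fewer than $n$ edges from Observation~\ref{obs:pivot}, after which it misses none.
Now $|E'|\leq\eps^2n^2/3+2\eps n^2/3\leq\eps n^2$.

Finally, consider any point $(v,\tau)$, and let $j$ be the largest integer with $|\In(v,\tau)|\geq j\eps n/2$.
If $j=0$, there is nothing to prove.
Otherwise, the checkpoint $(v,b)$ belonging to $j$ satisfies $b\leq\tau$ and $|\In(v,\tau)\setminus\In(v,b)|<\eps n/2$.
It misses at most $\eps n/2$ vertices, so $(v,\tau)$ misses at most $\eps n$.

As $\tau$ varies, the pair of sets $\In(v,\tau),\Out(v,\tau)$ changes only at labels.
So only polynomially many points have to be examined, and their sets are computed as in Lemma~\ref{lem:foremost}.
Lemma~\ref{lem:refine} has at most $n^2$ blocks per round and at most $n^2+1$ rounds.
All steps therefore take polynomial time.
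\end{proof}

\section{Private edges}
\label{sec:private}

We now turn to the lower bounds.
Our aim is a graph with $N$ sources, $N$ targets, and not many more vertices, in which almost every pair of a source and a target has a \emph{private edge}.
This is an edge that the pair cannot avoid and that the other such pairs do not need.

\subsection{Intuition for the construction}

With directed edges, a bi-clique would do.
With undirected edges, paths zigzag through the bi-clique, and a linear number of edges suffices~\cite{Bal26}.
Subdividing every edge stops the zigzags, but it costs $N^2$ vertices.

To save vertices, suppose that we have a solution for $N$ sources and want one for $rN$ sources.
Split the new sources and the new targets into $r$ classes each.
Every pair $(a,b)$ of classes needs a copy of the old solution, and we would like about $r$ of the $r^2$ copies to share their vertices.
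We let these copies act in disjoint time windows.
A path can then enter through the copy for $(a,b')$, wait, and leave through a later copy for $(a',b)$.
This does no harm if we have given up on the pair $(a,b)$ in advance, that is, if the copies that share vertices form an \emph{induced matching} among the pairs of classes we care about.

The graphs of Alon, Moitra, and Sudakov allow us to give up on very few pairs.
One step then multiplies the number of private edges by about $r^2$ and the number of vertices by about $r$.
After many steps, the number of private edges is nearly quadratic.

\subsection{Induced matchings}

For the rest of the paper, let $k$ and $d$ be positive integers, and set
\[
C:=28^k,\qquad r:=C^d,\qquad q:=28^d\,r,\qquad \beta:=2\exp(-2d/C^4),\qquad N:=r^k.
\]
Note that $q^k=r^{k+1}$.
The next lemma is a bipartite form of the construction in~\cite{AMS12}, and the proof follows theirs.

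\begin{lemma}[Alon, Moitra, Sudakov]
\label{lem:ams}
There is a set $\Sigma$ of size $r$, a division of $\Sigma\times\Sigma$ into \emph{good} and \emph{bad} pairs, and a coloring of the good pairs with colors from $\Z_q$ such that
\begin{enumerate}[label=(\roman*), topsep=2pt]
\item at most $\beta r^2$ pairs are bad, and all pairs $(a,a)$ are bad,
\item if $(a,b')$ and $(a',b)$ are distinct good pairs of the same color, then $(a,b)$ is bad.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma:=\{1,\dots,C\}^d$.
For independent uniform $a,b\in\Sigma$, the squared Euclidean distance $\|a-b\|^2$ is a sum of $d$ independent variables in $[0,C^2]$, and its mean is $\nu:=d(C^2-1)/6>d$.
Call $(a,b)$ good if $\nu-d\leq\|a-b\|^2\leq\nu+d$.
Then (i) follows from Hoeffding's inequality.

The number of vectors $z\in\Z^d$ with $\|z\|^2\leq 2d$ is at most
\[
\sum_{z\in\Z^d}e^{2d-\|z\|^2}=\Bigl(e^2\sum_{i\in\Z}e^{-i^2}\Bigr)^d\leq 14^d.
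\]
Hence a greedy algorithm finds a map $\chi$ on $\Sigma$ with at most $14^d$ values such that $\|a-a'\|^2>2d$ whenever $a\neq a'$ and $\chi(a)=\chi(a')$.
Give a good pair $(a,b)$ the color $(a+b,\chi(a))$.
There are at most $(2C)^d\,14^d=q$ colors, and we rename them by elements of $\Z_q$.

Let $(a,b')$ and $(a',b)$ be distinct good pairs of the same color.
Then $a+b'=a'+b$, so $a\neq a'$, and thus $\|a-a'\|^2>2d$.
The vectors $a-b$ and $a-a'$ are half the sum and half the difference of $a-b'$ and $a'-b$.
By the parallelogram law,
\[
\|a-b\|^2=\tfrac12\bigl(\|a-b'\|^2+\|a'-b\|^2\bigr)-\|a-a'\|^2<(\nu+d)-2d,
\]
so $(a,b)$ is bad.
\end{proof}

By (ii), distinct good pairs of the same color differ in both coordinates.
From now on we forget the geometry and identify $\Sigma$ with a subset of $\Z_q$, which is possible as $r\leq q$.
We call $(x,y)\in\Sigma^j\times\Sigma^j$ \emph{good} if $(x_i,y_i)$ is good for every $i$, and \emph{bad} otherwise.

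\subsection{The recursive construction}

We define temporal graphs $\Gamma_0,\dots,\Gamma_k$.
The vertices of $\Gamma_j$ lie in \emph{layers} $0,\dots,2j+1$.
Layer $0$ consists of the \emph{sources} $s_x$ and layer $2j+1$ of the \emph{targets} $t_y$, where $x,y\in\Sigma^j$.
The other vertices are \emph{inner} vertices.
They are written $[\ell,m,w]$, where $\ell$ is the layer, $m\in\Z_q$ is the \emph{group}, and $w$ is a name.
Within a layer, all groups use the same set of names.
Every edge joins consecutive layers, and every edge between two inner vertices stays within a group.

\begin{definition}
\label{def:gamma}
The graph $\Gamma_0$ is a single labeled edge between its only source and its only target.
For $j\geq1$, group $m$ of $\Gamma_j$ consists of
\begin{itemize}[topsep=2pt]
\item an \emph{entry} $[1,m,x]$ and an \emph{exit} $[2j,m,y]$ for all $x,y\in\Sigma^j$, and
\item a vertex $[\ell+1,m,(g,w)]$ for every inner vertex $[\ell,g,w]$ of $\Gamma_{j-1}$.
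\end{itemize}
For each good pair $(a,b)\in\Sigma\times\Sigma$, say of color $m$, the \emph{copy for $(a,b)$} is the image of $\Gamma_{j-1}$ under the injective map
\[
s_{x'}\mapsto[1,m,(a,x')],\qquad
t_{y'}\mapsto[2j,m,(b,y')],\qquad
[\ell,g,w]\mapsto[\ell+1,m,(g+\ell a,w)].
\]
The edges of $\Gamma_j$ come in three consecutive phases.
\begin{enumerate}[label=(\roman*), topsep=2pt]
\item The \emph{opening} edges join each entry $[1,m,x]$ that belongs to a copy to the source $s_x$.
\item The \emph{middle} edges are the edges of the copies. The copies receive pairwise disjoint time windows, and within its window each copy keeps the order of the labels of $\Gamma_{j-1}$.
\item The \emph{closing} edges join each exit $[2j,m,y]$ that belongs to a copy to the target $t_y$.
\end{enumerate}
Within the first and the last phase, the edges receive distinct labels in any order.
\end{definition}

The only purpose of the shift by $\ell a$ is to prevent two copies from using the same edge.

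\begin{lemma}
\label{lem:simple}
The copies in $\Gamma_j$ are pairwise edge-disjoint, and each entry and each exit belongs to at most one of them.
Every edge of $\Gamma_j$ has one label, all labels are distinct, and every layer has at most $q^jr$ vertices.
\end{lemma}

\begin{proof}
Copies for pairs of different colors lie in different groups.
Distinct good pairs of the same color differ in both coordinates, so their copies share no entry and no exit.
A common edge would therefore have to come from edges between inner vertices of $\Gamma_{j-1}$.
Such an edge joins some $[\ell,g,w]$ to some $[\ell+1,g,w']$, and its image in the copy for $(a,b)$ joins
\[
[\ell+1,m,(g+\ell a,w)]\qquad\text{to}\qquad[\ell+2,m,(g+(\ell+1)a,w')].
\]
The first components of the two names differ by $a$.
So the image determines $a$ and the color $m$, and with them the copy.

The claim about labels follows by induction.
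The layers of sources, targets, entries, and exits have at most $qr^j\leq q^jr$ vertices each.
Every other layer is $q$ times as large as a layer of $\Gamma_{j-1}$.
\end{proof}

The following lemma is the key step of the lower bound.

\begin{lemma}
\label{lem:private}
There is an injective map $e_j$ from the good pairs in $\Sigma^j\times\Sigma^j$ to the edges between layers $j$ and $j+1$ of $\Gamma_j$ such that, for every good pair $(x,y)$,
\begin{enumerate}[label=(\roman*), topsep=2pt]
\item some temporal path from $s_x$ to $t_y$ visits every layer exactly once,
\item every temporal path from $s_x$ to $t_y$ contains $e_j(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear.
Let $j\geq1$, and write $x=(a,x')$ and $y=(b,y')$.
Both $(a,b)$ and $(x',y')$ are good.
Let $e_j(x,y)$ be the image of $e_{j-1}(x',y')$ in the copy for $(a,b)$.
This map is injective because $e_{j-1}$ is injective and the copies are edge-disjoint.
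For (i), take the path for $(x',y')$ in the copy for $(a,b)$, and extend it by an opening and a closing edge.

For (ii), let $Q$ be a temporal path from $s_x$ to $t_y$.
The opening edges form disjoint stars centered at the sources, and sources have no other edges.
The same holds for the closing edges and the targets.
Since the phases are consecutive, $Q$ consists of one opening edge, a non-empty path $Q'$ of middle edges, and one closing edge.
Middle edges stay within a group, so $Q'$ leads from $[1,m,x]$ to $[2j,m,y]$ for some $m$.

The first edge of $Q'$ lies in the only copy containing $[1,m,x]$, which is the copy for a good pair $(a,b')$ of color $m$.
Likewise, the last edge of $Q'$ lies in the copy for a good pair $(a',b)$ of color $m$.
If these two pairs were distinct, then $(a,b)$ would be bad by Lemma~\ref{lem:ams}(ii).
So both are equal to $(a,b)$.
Thus $Q'$ begins and ends in the time window of the copy for $(a,b)$, and therefore all of its edges belong to this copy.
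It is the image of a temporal path from $s_{x'}$ to $t_{y'}$ in $\Gamma_{j-1}$, and by induction it contains $e_j(x,y)$.
\end{proof}

We call $e(x,y):=e_k(x,y)$ the \emph{private edge} of the good pair $(x,y)\in\Sigma^k\times\Sigma^k$.
The path in Lemma~\ref{lem:private}(i) has only one edge between layers $k$ and $k+1$, so it contains no other private edge.
Since we want a temporally connected graph in the end, we also have to connect the bad pairs.

\begin{lemma}
\label{lem:core}
The graph $\Gamma_k$ can be extended to a temporal graph $\Gamma$ with at most $7kr^{k+2}$ vertices and distinct labels, one per edge, in which every source reaches every target.
Moreover, for every good pair $(x,y)$, all temporal paths from $s_x$ to $t_y$ in $\Gamma$ contain $e(x,y)$.
\end{lemma}

\begin{proof}
For each $i\in\{1,\dots,k\}$ and $a\in\Sigma$, we add a \emph{hub} $z_{i,a}$.
We join it to every source $s_x$ with $x_i=a$ and to every target $t_y$ for which $(a,y_i)$ is bad, each time by a path of length two through a new vertex.
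The new edges at sources are opening edges, and those at targets are closing edges.
The edges at hubs are middle edges in a time window of their own, in which those leading towards sources come first.

If $(x,y)$ is bad, then $(x_i,y_i)$ is bad for some $i$, and $s_x$ reaches $t_y$ through $z_{i,x_i}$.
Now let $(x,y)$ be good.
The opening edges still form disjoint stars, and so do the closing edges.
Hence a temporal path from $s_x$ to $t_y$ again consists of an opening edge, a path of middle edges, and a closing edge.
The middle part either lies in $\Gamma_k$ or lies in the star of one hub $z_{i,a}$.
The latter would mean that $x_i=a$ and that $(a,y_i)$ is bad, which is impossible.
So the path lies in $\Gamma_k$, and Lemma~\ref{lem:private} applies.

By Lemma~\ref{lem:simple}, $\Gamma_k$ has at most $(2k+2)q^kr=(2k+2)r^{k+2}$ vertices.
We added at most $kr+kN+krN\leq3kr^{k+2}$ more.
\end{proof}

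\section{From private edges to lower bounds}
\label{sec:lower}

In $\Gamma$, the pairs of a source and a target are only a small part of all pairs of vertices.
We now attach many vertices to each source and target, so that almost every pair inherits a private edge.

\begin{lemma}
\label{lem:blowup}
For every $n\geq2r^{k+3}$, the graph $\Gamma$ can be extended to a temporally connected graph $G$ on $n$ vertices with distinct labels, one per edge, that has the following properties.
There are disjoint vertex sets $Z_x$ for $x\in\Sigma^k$, each of size at most $2n/N$, such that
\begin{enumerate}[label=(\roman*), topsep=2pt]
\item all but at most $(8k/r+4k\beta)n^2$ pairs of vertices lie in a set $Z_x\times Z_y$ with $(x,y)$ good,
\item if $(x,y)$ is good and $(u,v)\in Z_x\times Z_y$, then every temporal path from $u$ to $v$ contains $e(x,y)$, and some such path contains no other private edge.
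\end{enumerate}
\end{lemma}

\begin{proof}
Since $r\geq28^k\geq28k$, the graph $\Gamma$ has at most $7kn/(2r)\leq n/8$ vertices.
We add new vertices, called \emph{agents}, until there are $n$ vertices, and we distribute them as evenly as possible among the $N$ elements of $\Sigma^k$.
Each element receives at least two and at most $2n/N$ agents.
Choose two different elements of $\Sigma^k$, and declare two agents of each of them \emph{special}.
Let $Z_x$ be the set of non-special agents of $x$.

For each vertex $w$ of $\Gamma$, choose two distinct special agents $w^-$ and $w^+$ that belong to an element $x$ with $w\notin\{s_x,t_x\}$.
The edges of $G$ come in five consecutive stages:
\begin{enumerate}[label=(\arabic*), topsep=2pt, itemsep=0pt]
\item the edges $\{w,w^-\}$ for all vertices $w$ of $\Gamma$,
\item the edges joining each $s_x$ to all agents of $x$,
\item the edges of $\Gamma$, in their given order,
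\item the edges joining each $t_x$ to all agents of $x$,
\item the edges $\{w,w^+\}$ for all vertices $w$ of $\Gamma$.
\end{enumerate}
By the choice of $w^-$ and $w^+$, no edge is listed twice.
Within stages (1), (2), (4), and (5), we assign distinct labels in any order.

Every source of $\Gamma$ reaches every target, so every agent reaches every agent within stages (2) to~(4).
Every vertex of $\Gamma$ reaches an agent in stage (1) and is reached from an agent in stage~(5).
Hence $G$ is temporally connected.

For (i), at most $7kn/(2r)+4\leq4kn/r$ vertices lie in no set $Z_x$, and they are involved in at most $8kn^2/r$ pairs.
By Lemma~\ref{lem:ams}(i), at most $k\beta N^2$ pairs $(x,y)$ are bad.
They account for at most $k\beta N^2(2n/N)^2=4k\beta n^2$ pairs of vertices.

For (ii), note that $x\neq y$ by Lemma~\ref{lem:ams}(i).
All edges at $u$ and $v$ belong to stages (2) and (4), so a temporal path from $u$ to $v$ lies within stages (2) to (4).
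The edges of stage (2) form disjoint stars, so during this stage the path stays among $s_x$ and the agents of $x$.
Similarly, during stage (4) it stays among $t_y$ and the agents of $y$.
These two vertex sets are disjoint, and agents have no edges in stage (3).
So the path contains a temporal path from $s_x$ to $t_y$ in $\Gamma$, and by Lemma~\ref{lem:core} it contains $e(x,y)$.
Finally, the path of Lemma~\ref{lem:private}(i), extended by $\{u,s_x\}$ and $\{t_y,v\}$, contains no other private edge.
\end{proof}

Each private edge belongs to only one good pair.
Hence a set $E'$ of edges of $G$ covers at most
\begin{equation}
\label{eq:count}
\Bigl(\frac{8k}{r}+4k\beta+\frac{4|E'|}{N^2}\Bigr)n^2
\end{equation}
pairs, and it only remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set $k:=\lceil8/\eps\rceil$, and let $d$ be the largest integer with $2r^{k+3}\leq n$.
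In the following, hidden constants depend only on $\eps$.
Increasing $d$ by one multiplies $r$ by the constant $C$, so $n=\Theta(r^{k+3})$.
Since $(k+3)(2-\eps)\leq2k-2$, we have
\begin{equation}
\label{eq:budget}
n^{2-\eps}=\bigO(r^{2k-2})=\bigO(N^2/r^2).
\end{equation}
Moreover, $\beta=2r^{-c}$ for the constant $c:=2/(C^4\ln C)\in(0,1)$.
Let $G$ be the graph from Lemma~\ref{lem:blowup}.
By \eqref{eq:count} and \eqref{eq:budget}, every set of at most $n^{2-\eps}$ edges covers $\bigO(r^{-c}n^2)=\bigO(n^{2-c/(k+3)})$ pairs.
So any positive $\delta<c/(k+3)$ has the required property.
\end{proof}

The same graph contains about $N^2$ independent bits, one for each private edge.

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
Choose the parameters and the graph $G$ as in the previous proof.
Let $R$ be a uniformly random set of good pairs, and obtain $G_R$ from $G$ by deleting the private edges of all good pairs outside $R$.
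By Lemma~\ref{lem:blowup}(ii), for every good pair $(x,y)$, all pairs in $Z_x\times Z_y$ are reachable in $G_R$ if $(x,y)\in R$, and none of them is reachable otherwise.

Fix a bit string, and with it the answers of the decoder.
For a good pair $(x,y)$, consider the number of correct answers in $Z_x\times Z_y$.
These at most $N^2$ random variables are independent, they take values in $[0,4n^2/N^2]$, and their sum has mean at most $n^2/2$.
By Lemma~\ref{lem:blowup}(i), there are at most $n^2/200$ other pairs of vertices when $n$ is large.
So for $51\%$ of all answers to be correct, the sum must exceed its mean by at least $n^2/200$.
By Hoeffding's inequality, this has probability at most
\[
\exp\Bigl(-\frac{2(n^2/200)^2}{N^2\,(4n^2/N^2)^2}\Bigr)=\exp\bigl(-\Omega(N^2)\bigr).
\]
Every graph $G_R$ has a valid string, so $\exp(\Omega(N^2))$ different strings are in use.
One of them has length $\Omega(N^2)$, and by \eqref{eq:budget} this exceeds $n^{2-\eps}$ for large $n$.
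\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We have shown that a temporal graph can retain almost all of its reachabilities on $o(n^2)$ edges, and that $n^{2-o(1)}$ edges can be necessary.
Let us record what the proofs give for the two error terms.

In Lemma~\ref{lem:pairs}, the set of pivots is enlarged $\bigO(\eps^{-3})$ times, each time at most exponentially.
Theorem~\ref{thm:upper} applies this lemma with a parameter of order $\eps^4$, so $n_0$ is at most a tower of twos of height $\bigO(\eps^{-12})$.
Equivalently, the theorem holds with $\eps=\bigO((\log^* n)^{-1/12})$.

For the lower bound, we may let $k$ grow.
Take $k:=\lfloor(\ln\ln n)/50\rfloor$ and again the largest $d$ with $2r^{k+3}\leq n$.
For large $n$, we then have $C^4\leq(\ln n)^{0.3}$ and $d\geq(\ln n)^{0.9}$, so $k\beta$ and $k/r$ tend to zero.
We also have $C^{k+3}\leq r$, and hence $n\leq2r^{k+4}$.
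By \eqref{eq:count}, every set of at most $N^2/r=n^{2-\bigO(1/\log\log n)}$ edges covers $o(n^2)$ pairs.

The gap between these bounds resembles the one for dense graphs that decompose into induced matchings~\cite{RS78,AMS12}.
The temporal problem has more structure, however, because the two ends of an edge exchange everything they have heard.
Our upper bound uses this only once per path, in Lemma~\ref{lem:noheavy}, and a much larger saving may be possible.

\begin{question}
Does every temporal graph have a set of $\bigO(n^2/\log n)$ edges that covers all but $o(n^2)$ of the reachable pairs?
\end{question}

At the other end of the scale, a linear number of edges covers all $n^2$ pairs of a temporal clique~\cite{Bal26}.
In a temporally connected graph, one foremost tree covers $n$ pairs, while Theorem~\ref{thm:lower} shows that a linear number of edges may be unable to cover more than $n^{2-\delta}$.
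We have not tried to optimize~$\delta$.

\begin{question}
What is the supremum of all $\alpha$ such that every temporally connected graph has $\bigO(n)$ edges that cover $\Omega(n^{\alpha})$ pairs?
\end{question}

\end{document}
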